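\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\forces}{\Vdash}
\newcommand{\V}{\mathbf{V}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\con}{\mathfrak{c}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\bv}[1]{\lVert #1\rVert}
\newcommand{\dia}{\diamondsuit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\title{Forcing diamond without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $\omega_1$-preserving, nowhere ccc forcing of size at most
$\lambda=\lambda^{\aleph_0}$ which makes $|\lambda|=\aleph_1$ adds a diamond
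sequence, provided that $\lambda\leq\aleph_2$, or $2^{<\lambda}=\lambda$, or
the forcing is proper. In particular, under CH every $\omega_1$-preserving,
nowhere ccc forcing of size $\aleph_1$ forces $\dia$, and in the theorem of
Ros\l anowski and Shelah properness can be weakened to preservation of
$\omega_1$ if and only if $\con\leq\aleph_2$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Carlson and Laver \cite{CL} showed in 1989 that a Sacks real added to a model
of CH brings a $\dia$-sequence with it. Ros\l anowski and Shelah
\cite[Theorem 3.4]{RS} then found a general theorem for the case when CH
fails: $\dia$ holds after any proper forcing of size at most $\con$ which
collapses $\omega_2$. Their proof uses a tree of countable elementary
submodels and a generic condition for each of continuum many branches, so it
depends on properness and on the collapse of $\omega_2$. Kuzeljevi\'c and
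Todor\v{c}evi\'c \cite{KT} observed that it adapts to forcing with matrices of
models. Todor\v{c}evi\'c \cite{To2} compared the ways in which proper,
semi-proper and stationary set preserving forcings collapse the continuum.
Recently Mildenberger and Shelah \cite{MS} proved that several tree forcings
at uncountable cardinals add diamonds.

Here we give a different argument, which needs neither generic conditions nor
$\omega_2$. Its two basic assumptions are that the forcing is nowhere ccc and
that it has size $\aleph_1$ in its own extension. This is our main result.

\begin{theorem}\label{main}
Let $\lambda=\lambda^{\aleph_0}$ be an infinite cardinal. Let $\p$ be a
nowhere ccc forcing notion of size at most $\lambda$ which preserves
$\omega_1$ and forces $|\lambda|=\aleph_1$. Then $\forces_\p\dia$ in each of
the following cases:
\begin{enumerate}
\item[(a)] $\lambda\leq\aleph_2$;
\item[(b)] $2^{<\lambda}=\lambda$;
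\item[(c)] $\lambda$ is regular or $\lambda>\con$, and $\p$ forces that each
countable subset of $\lambda$ is contained in a countable set of the ground
model;
\item[(d)] $\p$ forces that $([\lambda]^{\aleph_0})^{\V}$ is stationary (for
instance, $\p$ is proper).
\end{enumerate}
\end{theorem}

In cases (a) and (b) nothing more is asked of $\p$. Cases (a)--(c) are proved
for any regular uncountable cardinal in place of $\omega_1$. In the last
section we draw the following conclusions.
\begin{itemize}
\item Under CH, an $\omega_1$-preserving forcing of size $\aleph_1$ forces
$\dia$ if and only if it is nowhere ccc or $\dia$ holds already
(corollary \ref{CH}). The theorem of Carlson and Laver is a special case.
\item The theorem of \cite{RS} holds for all $\omega_1$-preserving forcings if
and only if $\con\leq\aleph_2$. It holds for all semi-proper forcings if
$2^{<\con}=\con$ (corollary \ref{improper}). For proper forcings it extends to
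arbitrary sizes (corollary \ref{proper}).
\item Under GCH we determine, for an arbitrary $\p$, which extensions
satisfying CH and $|\p|\leq\aleph_1$ satisfy $\dia$. For $|\p|\leq\aleph_2$ we
do this in ZFC (theorem \ref{any}).
\end{itemize}
We do not know whether (a)--(d) can be replaced by the necessary condition that
$\p$ forces CH. The cases left open are described after question
\ref{question}.

Two ideas are borrowed. Spreading guesses for fragments of names over an
antichain comes from \cite{CL} and \cite{RS}. The descending sequence of clubs
in claim \ref{clubs} is a device from Shelah's proofs of club guessing
\cite{Sh1}; see also the comparison of eventual domination with domination on a
club by Cummings and Shelah \cite{CS}.
\medskip

\noindent{\bf Notation:}\quad For undefined notions see \cite{Je} and
\cite{Ku}. We write $\dia$ for $\dia_{\omega_1}$ and $\con$ for
$2^{\aleph_0}$. The ground model is $\V$, and cardinal arithmetic is computed
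there unless it occurs in a statement about the extension. We regard a forcing
notion $\p$ as a dense set of nonzero elements of a complete Boolean algebra
$\B$. Thus, unlike in \cite{RS}, $q\leq p$ means that $q$ is stronger than $p$.
The Boolean value of $\varphi$ is $\bv{\varphi}$, and $G$ is a generic
ultrafilter on $\B$. The value of a name in $\V[G]$ is denoted by dropping the
dot. We say that $\p$ is {\em nowhere $\kappa$-cc} if there is an antichain of
size $\kappa$ below each condition; {\em nowhere ccc} is the case
$\kappa=\aleph_1$.

We use the following three theorems.
\begin{itemize}
\item (Erd\H{o}s and Tarski, see \cite[Theorem 7.15]{Je}.) In an infinite
complete Boolean algebra, the least cardinal which is not the size of an
antichain is regular.
\item (Balcar and Vojt\'a\v{s} \cite{BV}.) Let $\mu$ be infinite, and suppose
there is an antichain of size $\mu^+$ below each nonzero element of $\B$. Then
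for any nonzero $b_i$ ($i<\mu$) there are pairwise disjoint nonzero
$b'_i\leq b_i$.
\item (Kunen, see \cite[Theorem II.7.14]{Ku}.) Suppose $\mathcal{A}_\zeta$
($\zeta<\omega_1$) are countable sets and
$\{\zeta:A\cap\zeta\in\mathcal{A}_\zeta\}$ is stationary for each
$A\subseteq\omega_1$. Then $\dia$ holds.
\end{itemize}

\section{Collapses and their antichains}

\begin{definition}\label{collapse}
Let $\kappa\leq\lambda$ be uncountable cardinals. A forcing notion $\p$ is a
{\em $(\kappa,\lambda)$-collapse} if
\begin{enumerate}
\item[$(\alpha)$] $|\p|\leq\lambda$,
\item[$(\beta)$] $\forces_\p$ ``$\kappa$ is regular and $|\lambda|=\kappa$'',
\item[$(\gamma)$] $\p$ is nowhere $\kappa$-cc,
\item[$(\delta)$] $\lambda^{<\kappa}=\lambda$.
\end{enumerate}
\end{definition}

\noindent{\sc Remarks:}\quad 1) We allow $\lambda=\kappa$, and then no cardinal
need be collapsed. If $\lambda>\kappa$ then $(\gamma)$ follows from $(\beta)$.

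\noindent 2) The forcings in theorem \ref{main} are the
$(\omega_1,\lambda)$-collapses.
\medskip

Whenever $(\alpha)$ and $(\beta)$ hold, we fix in $\V$ an enumeration
$\p=\{p_\alpha:\alpha<\lambda\}$, possibly with repetitions, and a bijection
$j:\lambda\times\kappa\to\lambda$. We also fix a name $\dot e$ for a bijection
from $\kappa$ onto $\lambda$, and in $\V[G]$ we put
\[x_\zeta=e[\zeta]\qquad(\zeta<\kappa).\]

The second part of the next lemma is a variant of a well-known argument of
Shelah on changing cofinalities (see \cite{Sh1}).

\begin{lemma}\label{basic}
Let $\p$ be a $(\kappa,\lambda)$-collapse.
\begin{enumerate}
\item Let $\mathcal{E}\subseteq\B\setminus\{0\}$ have size less than $\lambda$,
and let $0<|X|\leq\lambda$. Then there is a name $\dot\tau$ for a member of $X$
such that $b\wedge\bv{\dot\tau=t}\neq0$ for all $b\in\mathcal{E}$ and $t\in X$.
\item $\forces_\p\cf(\lambda)=\kappa$.
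\end{enumerate}
\end{lemma}

\begin{proof}
1. Given $b\neq0$, let $\sigma$ be the least cardinal which is not the size of
an antichain below $b$. Then $\sigma>\kappa$ and $\sigma$ is regular, so $b$
forces that $\sigma$ is a cardinal. By $(\beta)$ we get $\sigma>\lambda$. Thus
there is an antichain of size $\lambda$ below every nonzero element. The
Balcar--Vojt\'a\v{s} theorem now gives pairwise disjoint nonzero $b'\leq b$ for
$b\in\mathcal{E}$. Split each $b'$ into nonzero pieces indexed by $X$, and let
the piece with index $t$ force $\dot\tau=t$.

2. Let $\nu=\cf(\lambda)$ in $\V$. By $(\delta)$ we have $\nu\geq\kappa$, and
we may assume $\nu>\kappa$. Suppose that some $p$ forces $\dot u$ to be a
cofinal subset of $\nu$ of size less than $\kappa$.

In $\V$ choose pairwise eventually different functions
$f_\alpha:\nu\to\lambda$ for $\alpha<\lambda^+$. (At stage $\alpha$ write
$\alpha$ as an increasing union of sets $I_i$, $i<\nu$, of size less than
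$\lambda$, and take $f_\alpha(i)\notin\{f_\beta(i):\beta\in I_i\}$.) For each
$\alpha$ there are $q\leq p$ in $\p$ and $\zeta<\kappa$ such that
$q\forces f_\alpha[\dot u]\subseteq\dot x_\zeta$. There are at most $\lambda$
pairs $(q,\zeta)$, so one pair serves all $\alpha$ in some set $I$ of size
$\kappa$. Since $\nu>\kappa$ is regular, $\alpha\mapsto f_\alpha(i)$ is
one-to-one on $I$ for all large enough $i<\nu$. Hence
$q\forces|\dot x_\zeta|\geq\kappa$, a contradiction.
\end{proof}

Assume $(\alpha)$ and $(\beta)$. The {\em code} of a name $\dot A$ for a subset
of $\kappa$ is the ground model set
$\{j(\alpha,\xi):p_\alpha\forces\xi\in\dot A\}$. For $c\subseteq\lambda$ let
\[c^G=\{\xi<\kappa:(\exists\alpha<\lambda)(p_\alpha\in G\ \&\
j(\alpha,\xi)\in c)\}.\]
If $B$ is the code of $\dot A$ then $B^G=A$. Choose a witness
$j(\alpha,\xi)\in B$ for each $\xi\in A$. For club many $\zeta$, the witnesses
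for all $\xi\in A\cap\zeta$ lie in $x_\zeta$. So in $\V[G]$ there is a club of
$\zeta<\kappa$ such that
\begin{equation}\label{reading}
(B\cap y)^G\cap\zeta=A\cap\zeta\quad\text{whenever }
x_\zeta\subseteq y\subseteq\lambda.
\end{equation}
It is therefore enough to guess sets of the ground model.

\begin{lemma}\label{reduction}
Assume $(\alpha)$ and $(\beta)$, and work in $\V[G]$.
\begin{enumerate}
\item Let $S\subseteq\kappa$, and let $g_\zeta\subseteq\lambda$ for
$\zeta<\kappa$. If $\{\zeta\in S:g_\zeta\cap x_\zeta=B\cap x_\zeta\}$ is
stationary for every $B\in\pow(\lambda)^{\V}$, then $\dia_\kappa(S)$ holds.
\item Let $\kappa=\omega_1^{\V[G]}$, and let
$\mathcal{G}_\zeta\subseteq\pow(\lambda)$ be countable for $\zeta<\kappa$. If
$\{\zeta:(\exists g\in\mathcal{G}_\zeta)(g\cap x_\zeta=B\cap x_\zeta)\}$ is
stationary for every $B\in\pow(\lambda)^{\V}$, then $\dia$ holds.
\end{enumerate}
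\end{lemma}

\begin{proof}
By (\ref{reading}), the sets $(g_\zeta\cap x_\zeta)^G\cap\zeta$ form a
$\dia_\kappa(S)$-sequence. For the second part apply Kunen's theorem to
$\mathcal{A}_\zeta=\{(g\cap x_\zeta)^G\cap\zeta:g\in\mathcal{G}_\zeta\}$.
\end{proof}

Forcings with the chain condition are covered by the following folklore facts.

\begin{lemma}\label{cc}
\begin{enumerate}
\item If $\kappa$ is regular and uncountable, then a $\kappa$-cc forcing of
size at most $\kappa$ preserves $\dia_\kappa$.
\item If a ccc forcing forces $\dia$, then $\dia$ holds in $\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $\lambda=\kappa$. Stationary subsets of $\kappa$ are preserved and
$x_\zeta=\zeta$ on a club. So lemma \ref{reduction}(1) applies to any
$\dia_\kappa$-sequence of $\V$.

2. Let $\langle\dot A_\zeta:\zeta<\omega_1\rangle$ name a $\dia$-sequence.
Apply Kunen's theorem in $\V$ to
$\mathcal{A}_\zeta=\{a\subseteq\zeta:\bv{\dot A_\zeta=a}\neq0\}$.
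\end{proof}

\section{When old functions cannot dominate}

In this section we show that a collapse adds a function which no ground model
function dominates on a club. This remains so if the ground model functions are
composed with one fixed function $k$ from the extension.

\begin{definition}
In $\V[G]$, a {\em ground chain} is a $\subseteq$-increasing sequence
$\langle z_\zeta:\zeta<\kappa\rangle$ with union $\lambda$ such that for every
$H:\lambda\times\lambda\to\lambda$ in $\V$ the set
\[\{\zeta<\kappa: z_\zeta\in([\lambda]^{<\lambda})^{\V}\text{ and $z_\zeta$ is
closed under }H\}\]
is stationary.
\end{definition}

\begin{theorem}\label{key}
Let $\p$ be a $(\kappa,\lambda)$-collapse. In $\V[G]$, let
$\langle z_\zeta:\zeta<\kappa\rangle$ be a ground chain and let
$k:\kappa\to\lambda$. Then there is $h:\kappa\to\kappa$ in $\V[G]$ such that
\[\{\zeta<\kappa:F(k(\zeta))\in z_{h(\zeta)}\}\]
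is stationary for every $F:\lambda\to\lambda$ in $\V$.
\end{theorem}

\begin{proof}
Suppose not. Then in $\V[G]$:
\begin{quote}
$(\dagger)$\quad for every $h:\kappa\to\kappa$ there are
$F:\lambda\to\lambda$ in $\V$ and a club $C\subseteq\kappa$ such that
$F(k(\zeta))\notin z_{h(\zeta)}$ for all $\zeta\in C$.
\end{quote}
The set $K=\{\zeta<\kappa:k[\zeta]\subseteq z_\zeta\}$ is a club. We first
deduce from $(\dagger)$ that membership in any club can be secured by $K$
together with a closure condition from $\V$.

\begin{claim}\label{clubs}
For every club $C\subseteq\kappa$ in $\V[G]$ there are
$H:\lambda\times\lambda\to\lambda$ in $\V$ and $\zeta_0<\kappa$ such that
$C$ contains every $\zeta\in K$ above $\zeta_0$ for which $z_\zeta$ is closed
under $H$.
\end{claim}

\noindent{\em Proof of the claim.} In $\V[G]$ we define clubs
$C=C_0\supseteq C_1\supseteq\cdots$. Given $C_n$, let
$h_n(\gamma)=\min(C_n\setminus(\gamma+1))$. By $(\dagger)$ choose $F_n\in\V$
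and a club $C_{n+1}\subseteq C_n$ such that
\begin{equation}\label{escape}
F_n(k(\gamma))\notin z_{h_n(\gamma)}\quad\text{for all }\gamma\in C_{n+1}.
\end{equation}
Take a name for the sequence $\langle F_n:n<\omega\rangle$. Since
$|\p|\leq\lambda$, at most $\lambda$ ground model functions are forced by some
condition to occupy a given place in this sequence. Hence there is
$H:\lambda\times\lambda\to\lambda$ in $\V$ such that each $F_n$ is
$H(\alpha_n,\cdot)$ for some $\alpha_n<\lambda$. As $\kappa$ is regular and
uncountable in $\V[G]$, we can pick $\zeta_0\in\bigcap_n C_n$ with
$\{\alpha_n:n<\omega\}\subseteq z_{\zeta_0}$.

Let $\zeta\in K$ be above $\zeta_0$, let $z_\zeta$ be closed under $H$, and
suppose $\zeta\notin C$. Then $\zeta$ is in no $C_n$, so the ordinals
$\gamma_n=\max(C_n\cap\zeta)$ exist. They do not increase with $n$, so
$\gamma_n=\gamma_{n+1}=\gamma$ for some $n$. Then $\gamma\in C_{n+1}$ and
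$h_n(\gamma)>\zeta$. Both $\alpha_n$ and $k(\gamma)$ belong to $z_\zeta$, so
\[F_n(k(\gamma))=H(\alpha_n,k(\gamma))\in z_\zeta\subseteq z_{h_n(\gamma)}.\]
This contradicts (\ref{escape}) and proves the claim.
\medskip

The second claim is a density argument and does not use $(\dagger)$.

\begin{claim}\label{guess}
There is $g:\kappa\to\lambda$ in $\V[G]$ such that for all
$F:\lambda\to\lambda$ and $H:\lambda\times\lambda\to\lambda$ in $\V$, there are
unboundedly many $\zeta\in K$ for which $z_\zeta$ is closed under $H$ and
$g(\zeta)=F(k(\zeta))$.
\end{claim}

\noindent{\em Proof of the claim.} Let $p^*\in G$ force that
$\langle\dot z_\zeta:\zeta<\kappa\rangle$ is a ground chain, that
$\dot k:\kappa\to\lambda$, and that $\dot K$ is defined from them as above.
Work in $\V$. For $\zeta<\kappa$, $z\in[\lambda]^{<\lambda}$ and
$\beta<\lambda$ let
\[b(\zeta,z,\beta)=p^*\wedge
\bv{\zeta\in\dot K\ \&\ \dot z_\zeta=z\ \&\ \dot k(\zeta)=\beta}.\]
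Apply lemma \ref{basic}(1), with $X=\lambda$, to the nonzero members of
\[\{p_\alpha\wedge b(\zeta,z,\beta):\alpha\in z\},\]
and call the resulting name $\dot\tau_{\zeta,z,\beta}$. For a fixed $\zeta$ the
elements $b(\zeta,z,\beta)$ are pairwise disjoint. So there is a name $\dot g$
for a function from $\kappa$ to $\lambda$ such that always
$b(\zeta,z,\beta)\leq\bv{\dot g(\zeta)=\dot\tau_{\zeta,z,\beta}}$.

Let $F$, $H$, $\zeta_0<\kappa$ and a condition $p_\alpha\leq p^*$ be given. By
the definition of a ground chain, $p_\alpha$ forces that for some
$\zeta\in\dot K$ above $\zeta_0$ the set $\dot z_\zeta$ belongs to
$([\lambda]^{<\lambda})^{\V}$, is closed under $H$ and contains $\alpha$. Hence
there are $\zeta>\zeta_0$, $\beta<\lambda$ and $z\in[\lambda]^{<\lambda}$
closed under $H$ such that $\alpha\in z$ and
$p_\alpha\wedge b(\zeta,z,\beta)\neq0$. Then
\[p_\alpha\wedge b(\zeta,z,\beta)\wedge\bv{\dot\tau_{\zeta,z,\beta}=F(\beta)}\]
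is nonzero and forces that $\zeta$ is as required. The claim follows by
genericity.
\medskip

Take $g$ from claim \ref{guess} and choose $h:\kappa\to\kappa$ with
$g(\zeta)\in z_{h(\zeta)}$ for all $\zeta$. Let $F$ and $C$ be given by
$(\dagger)$ for $h$, and let $H$ and $\zeta_0$ be given by claim \ref{clubs}
for $C$. By the choice of $g$ there is $\zeta\in K$ above $\zeta_0$ such that
$z_\zeta$ is closed under $H$ and $F(k(\zeta))=g(\zeta)$. Then $\zeta\in C$ and
$F(k(\zeta))\in z_{h(\zeta)}$, contrary to the choice of $F$ and $C$.
\end{proof}

\section{Guess the old sets -- diamond will follow}

We begin with case (d) of theorem \ref{main}, where theorem \ref{key} supplies
the guesses directly.

\begin{theorem}\label{stationary}
If an $(\omega_1,\lambda)$-collapse forces that $([\lambda]^{\aleph_0})^{\V}$
is stationary, then it forces $\dia$.
\end{theorem}

\begin{proof}
In $\V$ enumerate $[\lambda]^{\leq\aleph_0}$ as $\{a_\beta:\beta<\lambda\}$.
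Work in $\V[G]$. For every club $C\subseteq\omega_1\setminus\omega$ the set
$\{x_\zeta:\zeta\in C\}$ is a club in $[\lambda]^{\aleph_0}$. So
$x_\zeta\in([\lambda]^{\aleph_0})^{\V}$ for stationarily many $\zeta$. Also,
for any $H:\lambda\times\lambda\to\lambda$, club many $x_\zeta$ are closed
under $H$. Thus $\langle x_\zeta:\zeta<\omega_1\rangle$ is a ground chain, and
we can choose $k:\omega_1\to\lambda$ with $x_\zeta\subseteq a_{k(\zeta)}$ for
all $\zeta$. Let $h$ be given by theorem \ref{key} and put
\[\mathcal{G}_\zeta=\{a_\beta:\beta\in x_{h(\zeta)}\}.\]
Given $B\in\pow(\lambda)^{\V}$, choose $F\in\V$ with
$a_{F(\beta)}=B\cap a_\beta$ for all $\beta$. Then
$B\cap a_{k(\zeta)}\in\mathcal{G}_\zeta$ for stationarily many $\zeta$, and
lemma \ref{reduction}(2) applies.
\end{proof}

In general the sets $x_\zeta$ need not lie in $\V$, and we work with ground
model sets which cover them. When a cover has fewer than $\lambda$ subsets,
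lemma \ref{basic}(1) provides room for all guesses. When it has $\lambda$
subsets, we find the room by applying theorem \ref{key} to a chain of ordinals.

\begin{theorem}\label{covers}
Let $\p$ be a $(\kappa,\lambda)$-collapse.
\begin{enumerate}
\item Suppose $\p$ forces that each $x_\zeta$ is contained in a set $y\in\V$
with $(2^{|y|})^{\V}<\lambda$. Then $\p$ forces that $\dia_\kappa(S)$ holds for
every stationary $S\subseteq\kappa$.
\item Suppose $\lambda$ is regular and $\p$ forces that each $x_\zeta$ is
contained in a set $y\in\V$ with $(2^{|y|})^{\V}\leq\lambda$. Then
$\forces_\p\dia_\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
In either case fix names $\dot y_\zeta$ ($\zeta<\kappa$) for such covers, taken
to be subsets of $\lambda$. Let $Y$ be the set of all $y\subseteq\lambda$ such
that $\bv{\dot y_\zeta=y}\neq0$ for some $\zeta$. Then $|Y|\leq\lambda$. For
$\zeta<\kappa$, $y\in Y$ and $c\subseteq y$ put
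\[b(\zeta,y,c)=\bv{\dot y_\zeta=y\ \&\ \sup(c^{\dot G}\cap\zeta)=\zeta>0}.\]
If $\dot C$ is a name for a club in $\kappa$ and $E$ is its code, then
\begin{enumerate}
\item[(i)] $b(\zeta,y,E\cap y)\leq\bv{\zeta\in\dot C}$ for all $\zeta$ and $y$;
\item[(ii)] in any extension $\V[G]$ we have
$b(\zeta,y_\zeta,E\cap y_\zeta)\in G$ for club many $\zeta$.
\end{enumerate}
Here (i) holds because $(E\cap y)^G\subseteq C$ and $C$ is closed. For (ii),
take the limit points of $C$ at which (\ref{reading}) holds for $E$ and $C$.
\medskip

1. Every stationary subset of $\kappa$ in an extension has a name $\dot S$
which all conditions force to be stationary. Fix such a name. For
$\zeta<\kappa$ and $y\in Y$ the family
\[\{p_\alpha\wedge\bv{\zeta\in\dot S}\wedge b(\zeta,y,c):
\alpha\in y,\ c\subseteq y\}\]
has size less than $\lambda$. Apply lemma \ref{basic}(1) to its nonzero
members, with $X=\pow(y)$, to get a name $\dot\tau_{\zeta,y}$. Let
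$\dot g_\zeta$ be a name such that
$\bv{\dot y_\zeta=y}\leq\bv{\dot g_\zeta=\dot\tau_{\zeta,y}}$ for all $y\in Y$.

Consider a condition $p_\alpha$, a set $B\subseteq\lambda$ in $\V$, and a name
$\dot C$ for a club, with code $E$. Let $G\ni p_\alpha$ be generic. By (ii)
there is $\zeta\in S$ such that, for $y=y_\zeta$, we have $\alpha\in y$ and
$b(\zeta,y,E\cap y)\in G$. It follows that
\[p_\alpha\wedge\bv{\zeta\in\dot S}\wedge b(\zeta,y,E\cap y)\wedge
\bv{\dot\tau_{\zeta,y}=B\cap y}\neq0.\]
By (i), this element forces that $\zeta\in\dot S\cap\dot C$ and
$\dot g_\zeta\cap\dot x_\zeta=B\cap\dot x_\zeta$. Since $p_\alpha$, $B$ and
$\dot C$ were arbitrary, the hypothesis of lemma \ref{reduction}(1) is forced.
\medskip

2. By lemma \ref{basic}(2), in any $\V[G]$ there is an increasing continuous
sequence $\langle\delta_\zeta:\zeta<\kappa\rangle$ cofinal in $\lambda$. If
$H:\lambda\times\lambda\to\lambda$ is in $\V$, then the ordinals closed under
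$H$ form a closed unbounded subset of $\lambda$, because $\lambda$ is regular
in $\V$. This set contains $\delta_\zeta$ for club many $\zeta$. So
$\langle\delta_\zeta:\zeta<\kappa\rangle$ is a ground chain.

Fix in $\V$ an injection of $\kappa\times Y$ into $\lambda$, and let $k(\zeta)$
be the image of $(\zeta,y_\zeta)$. Take $h$ from theorem \ref{key} and put
$\rho(\zeta)=\delta_{h(\zeta)}$. As $G$ was arbitrary, the maximum principle
gives a name $\dot\rho$ for a function from $\kappa$ to $\lambda$ such that
\begin{enumerate}
\item[(iii)] for every $F:\kappa\times Y\to\lambda$ in $\V$, it is forced that
$F(\zeta,\dot y_\zeta)<\dot\rho(\zeta)$ for stationarily many $\zeta$.
\end{enumerate}

Work in $\V$ and fix $\zeta<\kappa$. For $b\in\B$ let
\[R_\zeta(b)=\{\gamma<\lambda:b\wedge\bv{\dot\rho(\zeta)=\gamma}\neq0\}.\]
Let $T_\zeta$ be the set of all quadruples $(\alpha,y,c,d)$ such that
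$\alpha<\lambda$, $y\in Y$, $c,d\subseteq y$, and
$R_\zeta(p_\alpha\wedge b(\zeta,y,c))$ is unbounded in $\lambda$. We have
$|T_\zeta|\leq\lambda$, and each of these unbounded sets has size $\lambda$. So
we can recursively choose pairwise distinct ordinals
\[\gamma_\zeta(\alpha,y,c,d)\in R_\zeta(p_\alpha\wedge b(\zeta,y,c))
\qquad\text{for }(\alpha,y,c,d)\in T_\zeta.\]
Define $\phi_\zeta:\lambda\to\pow(\lambda)$ by
$\phi_\zeta(\gamma_\zeta(\alpha,y,c,d))=d$, with value $\emptyset$ at all other
ordinals. Let $\dot g_\zeta$ be a name for $\phi_\zeta(\dot\rho(\zeta))$.

Again consider a condition $p_\alpha$, a set $B\subseteq\lambda$ in $\V$, and a
name $\dot C$ for a club, with code $E$. Write
$a(\zeta,y)=p_\alpha\wedge b(\zeta,y,E\cap y)$, and define in $\V$
\[F(\zeta,y)=\begin{cases}
\sup R_\zeta(a(\zeta,y))&\text{if this is less than }\lambda,\\
0&\text{otherwise.}\end{cases}\]
Let $G\ni p_\alpha$ be generic. By (ii) and (iii) there is $\zeta$ such that,
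for $y=y_\zeta$, we have $a(\zeta,y)\in G$ and $F(\zeta,y)<\rho(\zeta)$. The
first of these implies $\rho(\zeta)\in R_\zeta(a(\zeta,y))$. The second then
shows that $R_\zeta(a(\zeta,y))$ is unbounded in $\lambda$. Thus
$(\alpha,y,E\cap y,B\cap y)\in T_\zeta$, and so
\[a(\zeta,y)\wedge
\bv{\dot\rho(\zeta)=\gamma_\zeta(\alpha,y,E\cap y,B\cap y)}\neq0.\]
This element lies below $p_\alpha$. It forces that $\zeta\in\dot C$, that
$\dot x_\zeta\subseteq y$ and that $\dot g_\zeta=B\cap y$. Hence the hypothesis
of lemma \ref{reduction}(1) is forced, with $S=\kappa$.
\end{proof}

\begin{corollary}\label{general}
A $(\kappa,\lambda)$-collapse forces $\dia_\kappa$ in each of the following
cases:
\begin{enumerate}
\item[(a)] $\lambda\leq\kappa^+$;
\item[(b)] $2^{<\lambda}=\lambda$;
\item[(c)] $\lambda$ is regular or $\lambda>2^{<\kappa}$, and it is forced that
each $x_\zeta$ is contained in a member of $([\lambda]^{<\kappa})^{\V}$.
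\end{enumerate}
\end{corollary}

\begin{proof}
(c) If $|y|<\kappa$ then $2^{|y|}\leq2^{<\kappa}\leq\lambda$. Use theorem
\ref{covers}(2) if $\lambda$ is regular, and theorem \ref{covers}(1) if
$\lambda>2^{<\kappa}$.

In the other two cases we use that, by lemma \ref{basic}(2), each $x_\zeta$ is
contained in a nonzero ordinal $\delta<\lambda$.

(a) Take in $\V$ a function $f$ from $\kappa$ onto $\delta$. Since $\kappa$
remains regular, $x_\zeta\subseteq f[\xi]$ for some $\xi<\kappa$. As $\lambda$
is regular, we are in case (c).

(b) Use $\delta$ as the cover. If $\lambda$ is regular, apply theorem
\ref{covers}(2). If $\lambda$ is singular, then it is a strong limit, since
$2^\mu\neq\lambda$ for $\mu\geq\cf(\lambda)$ by K\"onig's theorem. So theorem
\ref{covers}(1) applies.
\end{proof}

Corollary \ref{general} for $\kappa=\omega_1$, together with theorem
\ref{stationary}, proves theorem \ref{main}.

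\section{Proper forcing, semi-proper forcing, any forcing\ldots}

We first consider the case $\lambda=\kappa$. For the preservation part of the
next corollary compare \cite[Theorem 2.1]{CDMMS}.

\begin{corollary}\label{CH}
Let $\kappa=\kappa^{<\kappa}$ be uncountable, and let $\p$ be a forcing of size
at most $\kappa$ which keeps $\kappa$ regular. If $\p$ is nowhere $\kappa$-cc
or $\dia_\kappa$ holds, then $\forces_\p\dia_\kappa$. For $\kappa=\omega_1$ the
converse is also true.
\end{corollary}

\begin{proof}
If $\p$ is nowhere $\kappa$-cc, use corollary \ref{general}(a). Suppose
$\dia_\kappa$ holds. The conditions below which $\p$ is either $\kappa$-cc or
nowhere $\kappa$-cc are dense. Each of them forces $\dia_\kappa$, by lemma
\ref{cc}(1) or by the first case. The converse follows from lemma \ref{cc}(2).
\end{proof}

To apply theorem \ref{main} when only $\omega_2$ is assumed to be collapsed, we
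need to know that the continuum is collapsed too. The following lemma is not
new; see \cite{RS} for proper and \cite{To2} for semi-proper forcing. We recall
how it is derived from \cite{RS}.

\begin{lemma}\label{continuum}
If $\p$ is semi-proper and forces $|\omega_2^{\V}|=\aleph_1$, then it forces
$|\con^{\V}|=\aleph_1$.
\end{lemma}

\begin{proof}
Let $\chi$ be a large regular cardinal. By \cite[Lemma 3.3]{RS} there is a map
$\pi:[\omega_2]^{\aleph_0}\to\pow(\omega)$ with this property: for every
$X\in H(\chi)$ and every infinite $a\subseteq\omega$, some countable
$N\prec H(\chi)$ has $X\in N$ and $\pi(N\cap\omega_2)=a$. (The value $\pi(x)$
records which intervals of a fixed club guessing ladder at $\sup x$ are met by
$x$. The model $N$ is the union of the models of a semi-creature along the
branch enumerating $a$.)

Let $\dot f$ name a function from $\omega_1$ onto $\omega_2^{\V}$. Given a
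condition $p$ and an infinite $a\subseteq\omega$, take such an $N$ containing
$\p$, $p$ and $\dot f$. Let $\zeta=N\cap\omega_1$ and let $q\leq p$ be
$(N,\p)$-semi-generic. Suppose $q\in G$. Then $N[G]\cap\omega_1=\zeta$, so
$N[G]\cap\omega_2^{\V}=f[\zeta]$. If $0<\beta\in N\cap\omega_2^{\V}$ and
$s\in N$ maps $\omega_1$ onto $\beta$, then
$N\cap\beta=s[\zeta]=N[G]\cap\beta$. So $N\cap\omega_2^{\V}$ is an initial
segment of $f[\zeta]$.

By density, every infinite $a\subseteq\omega$ in $\V$ is the value of $\pi$ at
an initial segment of some $f[\zeta]$. There are only $\aleph_1$ such initial
segments.
\end{proof}

\begin{corollary}\label{proper}
Let $\mu\geq\aleph_2$. If $\p$ is proper, $|\p|\leq\mu^{\aleph_0}$ and
$\forces_\p|\mu|=\aleph_1$, then $\forces_\p\dia$. If moreover
$\mu>\con$, then $\p$ forces $\dia(S)$ for every stationary
$S\subseteq\omega_1$ of the extension.
\end{corollary}

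\begin{proof}
Let $\lambda=\mu^{\aleph_0}$. In $\V[G]$ write $\mu$ as an increasing union of
$\omega_1$ countable sets. By properness, each is covered by a countable set
$y_\zeta$ of $\V$. Then $([\mu]^{\aleph_0})^{\V}$ is contained in
$\bigcup_{\zeta<\omega_1}\pow(y_\zeta)^{\V}$, which has size $\aleph_1$ by
lemma \ref{continuum}. So $\p$ is an $(\omega_1,\lambda)$-collapse, and theorem
\ref{stationary} applies. If $\mu>\con$ then $\lambda>\con$, and theorem
\ref{covers}(1) applies with countable covers.
\end{proof}

The case $\mu=\aleph_2$ contains the theorem of \cite{RS}. We next see how far
properness can be relaxed in that theorem.

\begin{corollary}\label{improper}
\begin{enumerate}
\item The inequality $\con\leq\aleph_2$ is equivalent to the statement that
every forcing of size at most $\con$ which preserves $\omega_1$ and collapses
$\omega_2$ forces $\dia$.
\item Assume $2^{<\con}=\con>\aleph_1$. Then every forcing of size at most
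$\con$ which preserves $\omega_1$ and collapses $\con$ to $\aleph_1$ forces
$\dia$. In particular, so does every semi-proper forcing of size at most $\con$
which collapses $\omega_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. If $\con\leq\aleph_2$, use theorem \ref{main}(a) with $\lambda=\aleph_2$.
For the other direction, ZFC proves that there is a forcing of size $\aleph_2$
which preserves $\omega_1$ and collapses $\omega_2$ (Abraham \cite{Ab},
Todor\v{c}evi\'c \cite[Theorem 6]{To1}; see also the introduction to
\cite{As}). It preserves $\aleph_3$, so if $\con\geq\aleph_3$ then it forces
the failure of CH.

2. Use theorem \ref{main}(b) with $\lambda=\con$, and lemma \ref{continuum}.
\end{proof}

Finally we allow $\omega_1$ to be collapsed. We use Shelah's theorem
\cite{Sh2} that $2^\mu=\mu^+$ implies $\dia_{\mu^+}$ for every uncountable
cardinal $\mu$.

\begin{theorem}\label{any}
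Let $\p$ be any forcing notion, and assume that either GCH holds or
$|\p|\leq\aleph_2$. Suppose that $\V[G]$ satisfies CH and $|\p|\leq\aleph_1$.
Then the following are equivalent:
\begin{enumerate}
\item $\dia$ fails in $\V[G]$;
\item $\dia$ fails in $\V$, and $\p$ is ccc below some condition in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{cc}(2) shows that 2 implies 1. Assume 1. Let
$\kappa=\omega_1^{\V[G]}$ and $\lambda=\max\{\kappa,|\p|^{\V}\}$. In $\V[G]$ we
have $|\lambda|=\aleph_1$, so by CH there are only $\aleph_1$ sequences in
$\lambda$ of length less than $\kappa$. Since $(\lambda^+)^{\V}$ is preserved,
$\lambda^{<\kappa}=\lambda$ in $\V$. Under GCH we have $2^{<\lambda}=\lambda$.
If $|\p|\leq\aleph_2$ then $\kappa\leq\aleph_3$ and $\lambda\leq\kappa^+$.

Choose $p\in G$ which forces that $\kappa=\omega_1$, that $|\lambda|=\kappa$
and that $\dia$ fails, and below which $\p$ is either $\kappa$-cc or nowhere
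$\kappa$-cc. Corollary \ref{general} excludes the second alternative. So $\p$
is $\kappa$-cc below $p$. Hence $\lambda=\kappa$, and $\dia_\kappa$ fails in
$\V$ by lemma \ref{cc}(1).

It remains to show that $\kappa=\omega_1^{\V}$. As $\kappa^{<\kappa}=\kappa$,
Shelah's theorem shows that $\kappa$ is not the successor of an uncountable
cardinal of $\V$. Suppose $\kappa$ is a limit cardinal of $\V$. Then we are in
the GCH case, so $\pow(\zeta)^{\V}$ is countable in $\V[G]$ for each
$\zeta<\kappa$. Since $x_\zeta=\zeta$ on a club, lemma \ref{reduction}(2) with
$\mathcal{G}_\zeta=\pow(\zeta)^{\V}$ gives $\dia$ in $\V[G]$, a contradiction.
\end{proof}

\begin{corollary}
If CH fails, then every forcing of size at most $\aleph_2$ which forces CH also
forces $\dia$.
\end{corollary}

\begin{proof}
Such a forcing makes $|\omega_2^{\V}|\leq\aleph_1$. So it is nowhere ccc and
has size at most $\aleph_1$ in the extension. Apply theorem \ref{any}.
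\end{proof}

The following is left open.

\begin{question}\label{question}
Does every $(\omega_1,\lambda)$-collapse which forces CH also force $\dia$?
\end{question}

\noindent{\sc Remarks:}\quad 1) By theorem \ref{main}, a counterexample would
be an improper forcing with $\lambda\geq\aleph_3$ and $2^{<\lambda}>\lambda$.
Unless $\lambda=\con$ is singular, it would also have to add a countable subset
of $\lambda$ not covered by a countable set of $\V$.

\noindent 2) The answer is positive whenever $\V$ is an extension of a model of
GCH by a forcing $\Q$ whose size in $\V$ is at most $\con$. Indeed, suppose
that $\dia$ fails in $\V[G]$. The iteration $\Q*\dot\p$ has a dense subset
whose size in $\V[G]$ is $\aleph_1$. By theorem \ref{any}, applied in the model
of GCH, the iteration is ccc below a condition in its generic filter. Then $\p$
is ccc below some condition, contrary to $(\gamma)$.

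\begin{thebibliography}{20}
\bibitem{Ab} Abraham U., {\em On forcing without the continuum hypothesis},
Journal of Symbolic Logic 48 (1983), 658--661.
\bibitem{As} Asper\'o D., {\em A forcing notion collapsing $\aleph_3$ and
preserving all other cardinals}, Journal of Symbolic Logic 83 (2018),
1579--1594.
\bibitem{BV} Balcar B., Vojt\'a\v{s} P., {\em Refining systems on Boolean
algebras}, in Set Theory and Hierarchy Theory V, Lecture Notes in Mathematics
619, Springer, 1977, 45--58.
\bibitem{CL} Carlson T., Laver R., {\em Sacks reals and Martin's axiom},
Fundamenta Mathematicae 133 (1989), 161--168.
\bibitem{CDMMS} Cummings J., D\v{z}amonja M., Magidor M., Morgan C., Shelah S.,
{\em A framework for forcing constructions at successors of singular
cardinals}, arXiv:1403.6795.
\bibitem{CS} Cummings J., Shelah S., {\em Cardinal invariants above the
continuum}, Annals of Pure and Applied Logic 75 (1995), 251--268.
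\bibitem{Je} Jech T., {\em Set Theory}, third edition, Springer, 2003.
\bibitem{Ku} Kunen K., {\em Set Theory. An Introduction to Independence
Proofs}, North-Holland, 1980.
\bibitem{KT} Kuzeljevi\'c B., Todor\v{c}evi\'c S., {\em Forcing with matrices
of countable elementary submodels}, arXiv:1503.08352.
\bibitem{MS} Mildenberger H., Shelah S., {\em Forcing diamond and applications
to iterability}, arXiv:2504.08390.
\bibitem{RS} Ros\l anowski A., Shelah S., {\em More forcing notions imply
diamond}, Archive for Mathematical Logic 35 (1996), 299--313. Numbering as in
arXiv:math/9408215.
\bibitem{Sh1} Shelah S., {\em Cardinal Arithmetic}, Oxford University Press,
1994.
\bibitem{Sh2} Shelah S., {\em Diamonds}, Proceedings of the American
Mathematical Society 138 (2010), 2151--2161.
\bibitem{To1} Todor\v{c}evi\'c S., {\em A note on the proper forcing axiom}, in
Axiomatic Set Theory, Contemporary Mathematics 31, American Mathematical
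Society, 1984, 209--218.
\bibitem{To2} Todor\v{c}evi\'c S., {\em Collapsing $\omega_2$ with semi-proper
forcing}, Archive for Mathematical Logic 57 (2018), 185--194.
\end{thebibliography}
\end{document}
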